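# A short proof of Costantino's Stein criterion for branched shadows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantino gave a combinatorial inequality under which a branched shadow thickens to a Stein domain, in the homotopy class of almost complex structures carried by the shadow. We give a short proof of the full theorem. Two explicit pieces of $\mathbb C^2$ glue to a Stein neighbourhood of the singular graph in which the attaching link is already Legendrian. The theorem then reduces to counting turns of vector fields.

## 1. Introduction

The terms in the following statement are recalled in §2.

**Theorem** (Costantino [C1, Theorem 3.10]). *Let $(P,\mathrm{gl})$ be a branched shadow of a $4$-manifold $M$. Let $u\ge 0$ be a half-integer lift of an Up&Down cochain, and suppose that*
$$\mathrm{Eul}+\mathrm{gl}+\delta u\le 0$$
*on every region. Then $M$ has a Stein domain structure whose complex structure is homotopic to the almost complex structure $J_P$ carried by $P$.*

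**Previous work.** The only proof I know is Costantino's. Besides Turaev's construction of $M$ and Eliashberg's handle theorem, it uses:

- cusped wave fronts on an auxiliary surface, and Polyak's formula for their gleams;
- an analysis of complex points near a cusp, based on the Bishop–Chern–Spanier–Lai index formulas and the Eliashberg–Harlamov cancellation theorem;
- a larger polyhedron, whose gleams are followed through a collapse onto $P$;
- a criterion from [C2] that recognizes $[J_P]$ by counting negative complex points.

**What is new.** The proof below needs none of these four ingredients, and no lemma of [C1] or [C2]. It keeps Costantino's overall plan of making the attaching link Legendrian, but obtains that link directly from two formulas, (1) for a vertex and (2) for an edge. It also explains the hypothesis. The integer $2u(e)$ is the number of zeros of a function on the edge $e$, and $-(\mathrm{Eul}+\mathrm{gl}+\delta u)(R)$ is the number of zigzags to be added to the attaching circle of $R$.

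The vertex model is inspired by arboreal Lagrangian skeleta [N, S, STW], whose connection with shadows is noted in [Ca]. The edge model comes from the familiar Legendrian form of a positive braid, and the homotopy in the last step is a hyperkähler rotation. Everything needed about them is verified here.

## 2. Definitions and quoted results

We use the setting of [C1].

**Branchings.** The polyhedron $P$ is standard: its singular set $G$ is a connected $4$-valent graph and its regions are discs. The regions are oriented. Along each edge two sheets induce the same orientation, which we give to the edge. The third, *preferred*, sheet induces the opposite one. We write $\delta u(R)=u(\partial R)$.

Near a vertex, $P$ is the oriented $(x,y)$-plane with two *fins*, which are copies of $\{x\ge0\}$ and $\{y\ge0\}$ attached along the axes. Inside $M$, the polyhedron is smoothed so that its sheets are tangent along $G$. It is also *flat*, that is, locally contained in a smooth $3$-ball.

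**Up&Down cochains.** At each vertex call one fin *up* and the other *down*, with the plane between them. This orders the two non-preferred sheets at each end of each edge. Put $ud(e)=0$ if the orders at the two ends of $e$ agree, and $ud(e)=1$ otherwise. A *lift* is a $\frac12\mathbb Z$-valued $1$-cochain $u$ with $2u\equiv ud \pmod 2$.

**The structure $J_P$.** Split $TM=T\oplus V$ into plane fields, with $V$ transverse to $P$. Along $P$ we identify $V$ with the normal planes of $P$ and, by projection along $V$, we identify $T$ with the oriented tangent planes. Orient $V$ so that $T\oplus V$ is positive. Then $J_P$ is the positive quarter turn in both $T$ and $V$. Its homotopy class does not depend on the splitting, because the complements of a plane form an affine space and $M$ deformation retracts to $P$.

**The cochains.** Let $s$ be a nowhere zero section of $T$ or $V$ along the boundary of a region $R$. Write $\operatorname{ind}_R(s)$ for its number of turns relative to a trivialization over $R$. For a line field this number lies in $\frac12\mathbb Z$.

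The *maw* $m$ is a section of $T$ along $G$ that is transverse to each edge and points into its preferred sheet. At a vertex it points into the quadrant $x,y<0$. The line field $\ell\subset V$ along $G$ is the normal direction of $P$ inside the local $3$-balls. By definition,
$$\mathrm{Eul}(R)=\operatorname{ind}_R(m),\qquad \mathrm{gl}(R)=\operatorname{ind}_R(\ell).$$

We quote two classical results, both also used in [C1].

**(A) Turaev's construction** [T, Chapter IX]. For each vertex and edge take a *standard block*: the product of an interval with a $3$-ball containing the local model of $P$. Glue the blocks according to $P$ into an oriented $1$-handlebody $X$, containing a regular neighbourhood $P_0$ of $G$ in $P$. The link $P_0\cap\partial X$ has one component $C_R$ for each region $R$. Attach a $2$-handle along each $C_R$, with the framing that gives $R$ the gleam $\mathrm{gl}(R)$. Whatever gluing maps were chosen, the result is $M$, and $P$ is the union of $P_0$ with the cores.

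**(B) Eliashberg's theorem** ([E]; see [G, §1, Theorem 1.3 and Proposition 2.3]). Let $(X,J)$ be a $4$-dimensional Stein $1$-handlebody with a nowhere zero $(2,0)$-form $\Omega$. Let $C\subset\partial X$ be a Legendrian knot with tangent field $\tau$. Its *contact framing* is $J\tau$. Its *rotation number* is the winding number of $\Omega(n,\tau)$, where $n$ is any field pointing out of $X$. Adding a zigzag is a smooth isotopy of $C$ that lowers the contact framing by $1$ and changes the rotation number by $+1$ or $-1$, as we choose.

If $2$-handles are attached along a Legendrian link with framing $-1$ relative to the contact framing, then $J$ extends, up to homotopy, to a Stein structure on the resulting manifold. On each core, its first Chern number relative to $\Omega$ is the rotation number of the attaching circle, up to a fixed sign convention.

## 3. A Stein neighbourhood of the singular graph

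On $\mathbb C^2$ use coordinates $z=x+ip$ and $w=y+iq$, the standard complex structure $J$, and the form $\Omega=dz\wedge dw$. Put
$$T=\langle\partial_x,\partial_y\rangle,\qquad V=\langle\partial_q,\partial_p\rangle,$$
oriented by these ordered bases. Then $T\oplus V$ has the complex orientation, and **$J:T\to V$ reverses orientation**. All these data are preserved by the *real motions*, meaning rotations in $SO(2)\subset GL_2(\mathbb C)$ followed by translations in $\mathbb R^2$. For a function $\phi$, put
$$\lambda=-d\phi\circ J=\phi_x\,dp-\phi_p\,dx+\phi_y\,dq-\phi_q\,dy.$$

**Proposition.** *Let $u\ge0$ be a lift of an Up&Down cochain. The pair $(X,P_0)$ in* (A) *can be glued by real motions from subsets of $\mathbb C^2$ in which every sheet is a positively oriented graph over part of $\mathbb R^2$. This can be done so that, for some function $\phi$ on $X$:*

(a) *$\phi$ makes $(X,J)$ a Stein domain, and $T$ and $V$ are Lagrangian for $d\lambda$;*

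(b) *$\lambda$ restricts to zero on $P_0$ near $\partial X$;*

(c) *along each edge $e$, the line $\ell$ makes $-u(e)$ turns in $V$ relative to $Jm$.*

*Proof.* Fix a smooth even function $k$ with
$$k(t)=t^2\ \text{ on }[0,1],\qquad k'>0\ \text{ on }(0,3),\qquad k\equiv K\ \text{ on }[3,\infty),\qquad k''>-2.$$
It exists because $k'$ only has to fall from $2$ to $0$ over an interval of length $2$. The constant $K$ exceeds $1$.

Fix a smooth function $\beta$ on $(-\infty,3)$ with $\beta=0$ for $t\le0$, with $\beta'>0$ for $t>0$, and with
$$\beta(t)=\exp\int_1^t\frac{2\,ds}{k'(s)}\qquad\text{for }t\ge\tfrac12 .$$
Thus $k'\beta'=2\beta$ for $t\ge\frac12$, and $\beta(t)=t$ on $[\frac12,1]$. Since $k'(t)=O(3-t)$, we have $\beta(t)\to\infty$ as $t\to3$.

**The vertex block.** Let
$$\phi=k(x)+k(y)+p^2+q^2,\qquad B=\{\phi\le K+1,\ |x|\le4,\ |y|\le4\}.$$
Choose a smooth $\theta:\mathbb R^2\to[0,\frac\pi4]$, equal to $\frac\pi4$ near the origin and supported in $x^2+y^2<\frac14$. The part of $P_0$ in $B$ consists of the plane $p=q=0$ and the two fins
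$$
\begin{aligned}
(p,q)&=\varepsilon\,\beta(x)\,(\cos\theta,\sin\theta), && 0\le x<3,\\
(p,q)&=-\varepsilon\,\beta(y)\,(\sin\theta,\cos\theta), && 0\le y<3.
\end{aligned}\tag{1}
$$
Here $\varepsilon=\pm1$ is chosen so that the up fin has the plus sign. The fins take values in opposite quadrants, so they meet only at the origin.

Where $\phi=K+1$ on the first fin, we have $k(x)+\beta(x)^2\ge1$, so $x>\frac12$. Near such points $\theta=0$, and therefore
$$\lambda=\varepsilon\,(k'\beta'-2\beta)(x)\,dx=0$$
on the fin. The second fin is symmetric, and $\lambda$ vanishes on the whole plane.

The block has four disjoint arms, on which $|x|\ge3$ or $|y|\ge3$. Apply the real motion $(z,w)\mapsto(-w,z)$ to the last two. Each arm is then the product of an $x$-interval with the ball $y^2+p^2+q^2\le1$, and its edge is oriented by $\partial_x$. Its two non-preferred sheets are $(p,q)=(0,c\,\beta(y))$ for $y\ge0$. Here $c=1$ for an up fin, $c=0$ for the plane, and $c=-1$ for a down fin.

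**The edge block.** For an edge $e$ let
$$\phi=K+y^2+p^2+q^2,\qquad E=\{\phi\le K+1,\ 0\le x\le a\}.$$
For the two non-preferred sheets along $e$ choose smooth functions $g_1,g_2:[0,a]\to[-1,1]$. Near $0$ and $a$ they must equal the constants $c$ of those sheets at the initial and final vertices of $e$. We also require that

> $g=g_1-g_2$ has exactly $2u(e)$ zeros, all simple.

This is possible because $2u(e)\ge0$, and $2u(e)$ is odd exactly when the two end values of $g$ have opposite signs. By stretching $[0,a]$ we arrange $|g_j'|\le1$.

Fix a smooth positive nondecreasing function $\rho$ with $\rho(y)=y$ for $y\ge\frac12$. The part of $P_0$ in $E$ consists of the preferred sheet $\{y\le0,\ p=q=0\}$ and the two sheets
$$(p,q)=\beta(y)\,\bigl(\rho(y)\,g_j'(x),\ g_j(x)\bigr),\qquad y\ge0,\quad j=1,2.\tag{2}$$
These are disjoint for $y>0$, since $g$ and $g'$ have no common zero.

Where $\phi=K+1$ on a sheet (2), the bounds $|g_j|,|g_j'|\le1$ force $y>\frac12$. Near such points $(p,q)=(y^2g_j',\,yg_j)$, and so
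$$\lambda=2\,(y\,dq-q\,dy-p\,dx)=0$$
on the sheet. Also $\lambda$ vanishes on the preferred sheet.

**Gluing.** Glue the ends of the edge blocks to the corresponding arms by real motions. The functions $\phi$ and the sheets match smoothly. We obtain a compact complex surface $X$, whose boundary is the regular level $\phi=K+1$. In every block
$$d\lambda=(\phi_{xx}+2)\,dx\wedge dp+(\phi_{yy}+2)\,dy\wedge dq,$$
with positive coefficients. So $\phi$ is strictly plurisubharmonic, and $T$ and $V$ are Lagrangian. (A small interior perturbation would make $\phi$ Morse.) This proves (a), and (b) was checked above.

**The blocks are standard.** Near a vertex all sheets lie in the hyperplane $p=q$. Near any other point of $G$, in coordinates where the edge is $y=0$, the non-preferred sheets are graphs of functions $s_1,s_2$ with
$$s_1-s_2=\beta(y)\,v(x,y),$$
where $v$ is smooth and nowhere zero. Extend $s_2$ by zero to $y\le0$. All three sheets then lie in the smooth hypersurface swept out by the lines $s_2+\mathbb Rv$. Hence $P_0$ is flat and $\ell=\mathbb Rv$. The sheets are transverse to $\partial X$, because $\phi$ has no critical points on them off $G$.

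The slices $x=\text{const}$ of an edge block form an isotopy of tripods in a $3$-ball, starting from a planar tripod. So the edge block is standard.

In a vertex block, deform $\theta$ linearly to the constant $\frac\pi4$. Nothing moves near the origin. Elsewhere the two fins stay disjoint and move along the field $p\,\partial_q-q\,\partial_p$, which preserves $B$ and vanishes on the plane. So the deformation extends to an isotopy of $B$. At its end, $P_0\cap B$ lies in the $3$-ball $B\cap\{p=q\}$ as a disc with one fin on each side. The block $B$ is this ball times an interval, with corners rounded, so it too is standard.

**Proof of (c).** In a vertex block take $m=-(\cos\theta,\sin\theta)$ on the $y$-axis and $m=-(\sin\theta,\cos\theta)$ on the $x$-axis. By (1), $\ell=\mathbb R\,Jm$ there.

In an edge block take $m=-\partial_y$, so that $Jm=-\partial_q$ is constant. By (2), in the positive basis $(\partial_q,\partial_p)$ of $V$, the line $\ell$ is spanned by $(g,\rho(0)g')$. This vector starts and ends on the first axis. It crosses the second axis exactly at the $2u(e)$ zeros of $g$, each time clockwise. It therefore makes $-u(e)$ turns. ∎

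## 4. Proof of the theorem

Build $M$ from this $X$ as in (A). Extend $V$ over the $2$-handles transversely to $P$, and extend $T$ as a complement. This splitting defines $J_P$.

Since $X$ deformation retracts to $G$, the maw extends to a nowhere zero section $m$ of $T|_X$. The indices of $m$ and $Jm$ can thus be computed along $C_R$ instead of $\partial R$. By (c),
$$\operatorname{ind}_R(m)=\mathrm{Eul}(R),\qquad \operatorname{ind}_R(Jm)=\mathrm{gl}(R)+\delta u(R).$$
The hypothesis of the theorem therefore says that
$$d_R:=-\operatorname{ind}_R(m)-\operatorname{ind}_R(Jm)\tag{3}$$
is a non-negative integer. By (b), each $C_R$ is Legendrian.

**Step 1. The knot $C_R$ has rotation number $0$, and its handle has framing $-1-d_R$ relative to the contact framing.**

Along $C_R$, the tangent plane of $P$ is the graph of a linear map $S:T\to V$. It is Lagrangian by (b). Since $T$ and $V$ are Lagrangian, so is the graph $\Lambda_t$ of $tS$ for every $t\in[0,1]$. In particular $\Lambda_t\cap J\Lambda_t=0$.

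Let $(n,\tau)$ be a frame of $\Lambda_1$ with $n$ pointing out of $X$ and $\tau$ tangent to $C_R$. Let $(n_t,\tau_t)$ be its projection along $V$ to $\Lambda_t$. Then $\Omega(n_t,\tau_t)$ never vanishes, and it is real for $t=0$. So the rotation number is $0$.

Likewise, the projection of $J\tau_t$ to $V$ along $\Lambda_t$ never vanishes. Hence the contact framing $J\tau$, viewed as a section of $V$, is homotopic to $J\tau_0$. The framing coefficient of a $2$-handle relative to a normal field is the Euler number of the normal bundle of its core relative to that field. Here it is $\operatorname{ind}_R(J\tau_0)$.

We have $\operatorname{ind}_R(\tau_0)=1$, because $\tau$ is tangent to the boundary of the core disc. Since $J:T\to V$ reverses orientation,
$$\operatorname{ind}_R(J\tau_0)-\operatorname{ind}_R(Jm)=-\bigl(\operatorname{ind}_R(\tau_0)-\operatorname{ind}_R(m)\bigr).$$
By (3), this gives $\operatorname{ind}_R(J\tau_0)=-1-d_R$.

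**Step 2. The Stein structure.**

Add $d_R$ zigzags of the same sign to $C_R$. The handle now has framing $-1$ relative to the contact framing, and the rotation number is $d_R$ or $-d_R$, as we choose. By (B), for a suitable choice of signs, $J$ extends to an almost complex structure on $M$ that is homotopic to a Stein structure and has relative Chern number $-d_R$ on the core of each $R$. We still call it $J$.

**Step 3. $J$ is homotopic to $J_P$.**

On $X$ we have $J_P\partial_x=\partial_y$ and $J_P\partial_q=\partial_p$, so $J$ and $J_P$ anticommute. Therefore
$$J_t=(\cos t)\,J+(\sin t)\,J_P,\qquad 0\le t\le\tfrac\pi2,$$
is a path of almost complex structures on $X$. Put $m'=JJ_Pm$. The vectors $m,Jm,J_Pm,m'$ are mutually orthogonal, so $(m,m')$ is a complex frame for every $J_t$. For $t=0$ it gives the same relative Chern numbers as $\Omega$, since $\Omega(m,m')=i|m|^2$.

Extend the homotopy $J_t$ over $M$, starting from $J$. It ends at a structure $J'$ that equals $J_P$ on $X$. Relative to $(m,m')$, the Chern number of $J'$ on the core of $R$ is still $-d_R$.

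For $J_P$, the planes $T$ and $V$ are complex lines, with $m\in T$ and $m'\in V$. Moreover $m'$ is a quarter turn of $Jm$. So the relative Chern number of $J_P$ on the same core is
$$\operatorname{ind}_R(m)+\operatorname{ind}_R(Jm)=-d_R$$
as well.

On each $2$-handle, the only obstruction to a homotopy from $J'$ to $J_P$ relative to $X$ is an element of
$$\pi_2\bigl(GL_4^+(\mathbb R)/GL_2(\mathbb C)\bigr)=\pi_2(S^2)=\mathbb Z.$$
Its image in $\pi_1(GL_2(\mathbb C))=\mathbb Z$ is, up to sign, the difference of the two relative Chern numbers, which is zero. This boundary map is injective because $\pi_2(GL_4^+(\mathbb R))=0$. So the obstruction vanishes on every handle.

Thus $J_P\simeq J'\simeq J$, and $J$ is homotopic to a Stein structure on $M$. ∎

Since Step 3 compares integers handle by handle, it needs no assumption about $2$-torsion in $H^2(M;\mathbb Z)$.
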